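\documentclass[11pt,letterpaper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[authoryear,round]{natbib}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\one}{\mathbf 1}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator{\inj}{inj}

\title{Edge counts in dense exponential random graph models:\\
expansion to all orders, criticality and coexistence}
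\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the law of the number of edges in dense exponential random graph
models up to an error smaller than any power of $n^{-1}$. The result is a local
limit theorem. It holds uniformly near every ferromagnetic parameter, including
critical and coexistence points, and for the edge--triangle model it covers the
whole interior of the replica-symmetric region. We use it to classify the limit
laws of the edge density, to show that the known rates in critical windows are
optimal, and to prove a central limit theorem for all subgraph counts given the
number of edges. On the coexistence curve of the edge--triangle model, the
high-density phase turns out to have exponentially small probability. This
disproves the mixture conjecture of \citet{BCM}. The proofs fix the number of
edges and solve a triangular system of loop equations.
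\end{abstract}

\section{Introduction}\label{sec:intro}

An exponential random graph model (ERGM) is a Gibbs measure on graphs whose
energy is a linear combination of subgraph counts \citep{FS}. For dense models
the free energy is known to leading order. That order does not decide how the
number of edges behaves at a critical point, nor which of two coexisting phases
is observed. In this paper we expand the law of the number of edges to all
orders and read off the answers.

Put $N=\binom n2$. We view a graph on $[n]$ both as a point $x\in\{0,1\}^N$ and
as its adjacency matrix. Its number of edges is $S$, and $Q=S/N$. For a finite
simple graph $G$ with $v_G$ vertices and $e_G$ edges, and a symmetric matrix
$y$, let
\[
 \inj(G,y)=\sum_{\phi:V(G)\hookrightarrow[n]}\ \prod_{uv\in E(G)}y_{\phi(u)\phi(v)}.
\]
Fix graphs $G_1=K_2,G_2,\dots,G_\ell$ without isolated vertices. Write $v_j,e_j$
for $v_{G_j},e_{G_j}$, and assume $e_j\ge2$ for $j\ge2$. For $\beta\in\R^\ell$
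the model is
\begin{equation}\label{eq:model}
 \PP_{n,\beta}(X=x)=\frac{e^{H_\beta(x)}}{Z_n(\beta)},\qquad
 H_\beta(x)=\sum_{j=1}^\ell\beta_jn^{2-v_j}\inj(G_j,x).
\end{equation}
It is \emph{ferromagnetic} if $\beta_2,\dots,\beta_\ell\ge0$. The edge--triangle
model with parameters $(\alpha,h)$ has $\ell=2$, $G_2=K_3$ and
$\beta=(h/2,\alpha/6)$.

Let $I(q)=q\log q+(1-q)\log(1-q)$. For a graphon $W:[0,1]^2\to[0,1]$ with
homomorphism densities $t(G,W)$, set
\[
 \cT_\beta(W)=\sum_j\beta_j\,t(G_j,W),\qquad
 \cF_\beta(W)=\cT_\beta(W)-\frac12\int I(W).
\]
On constants these reduce to
\[
 P_\beta(q)=\sum_j\beta_jq^{e_j},\qquad \Phi_\beta(q)=P_\beta(q)-\tfrac12I(q).
\]
Building on \citet{CV}, \citet[Theorems~3.1 and~3.2]{CD} proved that
$n^{-2}\log Z_n\to\max\cF_\beta$, and that $X$ lies within any fixed cut
distance of the set of maximizers with probability at least $1-Ce^{-cn^2}$.
(They count all homomorphisms, which changes $H_\beta$ by $O(n)$.) The
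\emph{replica-symmetric region} is the set of $\beta$ with
$\max\cF_\beta=\max\Phi_\beta$. They showed that it contains all ferromagnetic
parameters. For the edge--triangle model, \citet{RY} found a curve
$h=h_{\rm coex}(\alpha)$, $\alpha>\alpha_c=27/8$, on which $\Phi$ has two
maximizers $q_-<q_+$. It ends at the critical point $(\alpha_c,h_c)$, where
$h_c=\log2-3/2$ and $\Phi$ has a quartic maximum at $2/3$.

Near a nondegenerate maximizer, $Q$ is asymptotically Gaussian on the scale
$n^{-1}$. See \citet{BCM}, \citet{FLSZ}, \citet{W} and, for the law conditioned
on one of several phases, \citet{MW}. In the subcritical region, \citet{FLSW}
proved a local limit theorem, and \citet{LLL} obtained moderate deviations and
allowed small negative coefficients. \citet{MX} treated criticality and
coexistence in the two-star model, using a representation special to that model.

Two recent papers are closest to ours. \citet{LSSX} studied the edge--triangle
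model at $(\alpha_c+\lambda/n,h_c+\gamma/n)$. They found Gaussian fluctuations
of order $n^{-2/3}$, except along one line in the $(\lambda,\gamma)$-plane where
the limit is quartic on the scale $n^{-1/2}$. \citet{MZ} extended both
statements to ferromagnetic models whose maximizer is unique and has any order
$2k\ge4$. Both papers use Stein's method and obtain Wasserstein bounds (the
second also Kolmogorov bounds) within $O(n^{-1})$ of a single-phase critical
point. They do not address local probabilities or coexistence, and they leave
open whether the rate in the non-Gaussian window is optimal. For coexistence,
\citet[Conjecture~3.3]{BCM} predicted that $Q$ converges to a mixture of $q_-$
and $q_+$ with both weights positive.

Our main result concerns $Z_{n,m}(\beta)=\sum_{S(x)=m}e^{H_\beta(x)}$, which is
proportional to $\PP_{n,\beta}(S=m)$. With $q=m/N$, Theorem~\ref{thm:expansion}
gives a complete asymptotic expansion
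\begin{equation}\label{eq:intro}
 \log Z_{n,m}\sim n^2\Phi(q)+n\Phi_1(q)-\log n+\Phi_2(q)+n^{-1}\Phi_3(q)+\cdots
\end{equation}
with analytic coefficients. It holds throughout the interior of the set of
$(\beta,q)$ at which its first term is correct. In a ferromagnetic model this
includes a fixed neighbourhood of every maximizer, with no assumption of
uniqueness or nondegeneracy. Limit theorems for $Q$ thus reduce to the Laplace
method in one variable. In particular, on the coexistence curve of the
edge--triangle model we find that $Q\to q_-$.

The proof starts from the observation that fixing $S$ removes the only mode that
becomes unstable at a ferromagnetic critical point. Given $S=m$, we study the
moments $M_F=\E\prod_{e\in F}(X_e-q)$ of fixed graphs $F$. Exchanging the states
of two edges yields linear relations among them. At leading order these
relations are triangular, with nonzero diagonal. A rough a priori bound shows
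that $M_F$ is negligible when $F$ has many edges, so the system can be solved to
any order.

Several ingredients are borrowed. Fixing the slow variable and improving a rough
bound through loop equations is the strategy of \citet{BG} for matrix models.
The centered subgraph counts are those of \citet{Janson}; see \citet{DF} for
their use in ERGMs. Our covering argument follows \citet{Augeri} and
\citet{CookDembo}. Conditioning on all but a few rows appears in \citet{BNN},
\citet{LSSX} and \citet{MZ}, and the last paper proves a ferromagnetic
counterpart of our row inequality \eqref{eq:row}. The function $\Phi+\Phi_1$ was
identified by \citet{MZ} as the finite-size correction at criticality.

\medskip\noindent\textbf{Notation.}
We write $\sigma^2=q(1-q)$ and $(n)_v=n(n-1)\cdots(n-v+1)$. The path with two
edges is $P_3$. The numbers of copies of $P_3$ and $K_3$ in $G$ are $s_G$ and
$\tau_G$, abbreviated to $s_j,\tau_j$ for $G_j$. The relative entropy
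$D(u\|q)=I(u)-I(q)-I'(q)(u-q)$ satisfies
\begin{equation}\label{eq:KL}
 2(u-q)^2\le D(u\|q)\le(u-q)^2/\sigma^2 .
\end{equation}
We let $\partial_eH$ be the change in $H$ when $x_e$ goes from $0$ to $1$. The
subscript $\beta$ is often dropped, and $n$ is always sufficiently large.
Constants $c,C>0$ may depend on the fixed graphs, the order of expansion and the
compact set of parameters in use.

\medskip\noindent\textbf{Organization.}
The results are stated in Section~\ref{sec:main} and deduced in
Section~\ref{sec:proofs} from an expansion of the moments $M_F$. The a priori
estimates are collected in Section~\ref{sec:lemmas} and proved in
Section~\ref{sec:lemma-proofs}. Section~\ref{sec:moments} solves the loop
equations, and Section~\ref{sec:scope} verifies the range of parameters.

\section{Main results}\label{sec:main}

For $0<q<1$, let $\Lambda(\beta,q)$ be the least $\Lambda\ge0$ such that
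\begin{equation}\label{eq:Lambda}
 \cT_\beta(W)-P_\beta(q)\le\frac\Lambda2\int D(W\|q)
 \qquad\text{whenever }\int W=q,
\end{equation}
and put $\cS=\{(\beta,q):\Lambda(\beta,q)<1\}$. For such $W$ we have
$\int D(W\|q)=\int I(W)-I(q)$. So $(\beta,q)\in\cS$ means that the constant
maximizes $\cF_\beta$ among graphons of density $q$, with a quadratic gap.

The function $\Phi_\beta$ is analytic on $(0,1)$ and has infinite slope at the
endpoints. Hence its maximizers are interior and finite in number. We call
$\beta$ \emph{regular} if every maximizer of $\cF_\beta$ is constant and
$(\beta,p)\in\cS$ for every maximizer $p$ of $\Phi_\beta$.

\begin{proposition}\label{prop:scope}
The set $\cS$ and the set of regular parameters are open. The parameter $\beta$
is regular in each of the following cases.
\begin{enumerate}
\item[\rm(i)] It is ferromagnetic.
\item[\rm(ii)] It lies in the interior of the replica-symmetric region, and
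either $\Phi_\beta$ has a unique maximizer $p$ with $\Phi_\beta''(p)<0$, or the
list $G_1,\dots,G_\ell$ contains a matching with $e_j$ edges for every $j$.
\item[\rm(iii)] The model is the edge--triangle model and $\alpha>-12$.
\end{enumerate}
\end{proposition}

In the edge--triangle model, $\Phi''<0$ everywhere when $\alpha<0$. By (i) and
(ii), its regular parameters are therefore exactly the interior points of the
replica-symmetric region.

Define the polynomials
\[
 a=\sum_j\beta_js_jq^{e_j-2},\qquad b=\sum_j\beta_j\tau_jq^{e_j-3},\qquad
 \kappa=2\sigma^2a .
\]
Lemma~\ref{lem:stability} shows that $\kappa<1$ on $\cS$.

\begin{theorem}\label{thm:expansion}
\textup{(i)} There are real-analytic functions $\Phi_1,\Phi_2,\dots$ of
$(\beta,q)\in\cS$ such that, for every $L\ge2$ and every compact
$\cK\subset\cS$,
\begin{equation}\label{eq:expansion}
 \log Z_{n,m}(\beta)=n^2\Phi(q)-\log n+\sum_{i=1}^Ln^{2-i}\Phi_i(q)+O(n^{1-L})
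\end{equation}
uniformly in $\beta$ and $q=m/N$ with $(\beta,q)\in\cK$. The first coefficient is
\begin{equation}\label{eq:Phi1}
 \Phi_1(q)=\frac12I(q)-\sum_j\beta_j\binom{v_j}2q^{e_j}
 -\frac12\{\log(1-\kappa)+\kappa\}+3b^2\sigma^6 .
\end{equation}

\textup{(ii)} Let $\beta^0$ be regular. Let $J$ be the union of the intervals
$[p-\delta,p+\delta]$ over the maximizers $p$ of $\Phi_{\beta^0}$, with
$\delta>0$ sufficiently small. Let $\nu_n^L$ be the probability measure on
$\{m:m/N\in J\}$ proportional to
$\exp\{n^2\Phi(q)+\sum_{i\le L}n^{2-i}\Phi_i(q)\}$. Then, for $L\ge2$ and
uniformly for $\beta$ in a fixed neighbourhood of $\beta^0$,
\begin{equation}\label{eq:local}
 \PP_{n,\beta}(Q\notin J)\le e^{-cn^2},\qquad
 \max_{m/N\in J}\left|\frac{\PP_{n,\beta}(S=m)}{\nu_n^L(m)}-1\right|=O(n^{1-L}).
\end{equation}
\end{theorem}

In particular, the total variation distance between the law of $S$ and $\nu_n^L$
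is $O(n^{1-L})$. Suppose that $\beta_n\to\beta^0$ at any speed and that the
maximizer $p$ is unique. Then $Q\to p$, so $\Phi_2(Q)$ is asymptotically
constant, and the explicit measure $\nu_n^1$ already approximates the law of $S$
in total variation. This approximation is uniform across the crossover between
the Gaussian and quartic regimes of \citet{LSSX}.

\begin{remark}\label{rem:range}
If $\Lambda(\beta,q)>1$, some graphon of density $q$ has $\cF(W)>\Phi(q)$. The
first term of \eqref{eq:expansion} is then wrong, by the large deviation
principle for $G(n,m)$ of \citet{DL}. Since $\Lambda$ is homogeneous in $\beta$,
the set $\cS$ is the interior of $\{\Lambda\le1\}$. Thus $\cS$ is the largest
open set on which (i) can hold. We say nothing about its boundary or about
nonconstant maximizers. Each $\Phi_i$ is computable by the finite recursion of
Section~\ref{sec:moments}, but we evaluate only $\Phi_1$ in closed form.
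\end{remark}

We turn to limit laws. Let $\beta$ be regular and
\[
 \beta_n=\beta+\beta'/n+\beta''/n^2+o(n^{-2}).
\]
Models defined by homomorphism counts also have this form, once the quotients of
the $G_j$ are added to the list. With $\Phi$ and $\Phi_i$ evaluated at $\beta$,
put
\[
 \Psi=\Phi_1+P_{\beta'},\qquad
 \Theta=\Phi_2+P_{\beta''}+\beta'\cdot\nabla_\beta\Phi_1 .
\]
At a maximizer $p$ of $\Phi$, write the first nonconstant Taylor terms as
\begin{equation}\label{eq:orders}
 \Phi(p+x)=\Phi(p)-Ax^{2k}+\cdots,\qquad \Psi(p+x)=\Psi(p)+Bx^d+\cdots,
\end{equation}
where $A>0$ and $B\ne0$. If $\Psi$ is constant near $p$, take $d=\infty$.

\begin{theorem}\label{thm:limits}
Under $\PP_{n,\beta_n}$ conditioned on $|Q-p|\le\delta$, the following hold.
\begin{enumerate}
\item[\rm(i)] If $d\ge k$, then $n^{1/k}(Q-p)$ converges to the law with density
proportional to $\exp\{-Az^{2k}+B\one_{\{d=k\}}z^k\}$.
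\item[\rm(ii)] If $d<k$, $d$ is even and $B<0$, then $n^{1/d}(Q-p)$ converges to
the law with density proportional to $\exp\{Bz^d\}$.
\item[\rm(iii)] Otherwise, $By^d-Ay^{2k}$ has one maximizer $y_*$ if $d$ is odd
and two if $d$ is even. For each of them there is a deterministic
$u_n=p+(y_*+o(1))n^{-1/(2k-d)}$ such that
\[
 n^{(k-d+1)/(2k-d)}(Q-u_n)\Rightarrow
 \cN\Bigl(0,\frac1{2k(2k-d)Ay_*^{2k-2}}\Bigr).
\]
For even $d$ we also condition on $Q-p$ having the sign of $y_*$.
\end{enumerate}
In each case all moments converge, and the rescaled mass functions converge
locally uniformly.

Without conditioning, $Q$ converges in distribution. The limit is carried by
those maximizers of $\Phi$ at which $\Psi$ is largest. If all of these are
nondegenerate, their weights are proportional to
\begin{equation}\label{eq:weights}
 |\Phi''(p)|^{-1/2}\exp\Bigl\{\Theta(p)+\frac{\Psi'(p)^2}{2|\Phi''(p)|}\Bigr\}.
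\end{equation}
\end{theorem}

For a ferromagnetic model with a unique degenerate maximizer, the distributional
limits in (i), and in (iii) with $d=1$, are those of \citet{LSSX} and
\citet{MZ}. The cases $1<d<k$, the local form at criticality and the selection
between phases are new.

\begin{remark}\label{rem:triangle}
In the edge--triangle model, $\kappa=\alpha q^2(1-q)$ and
\begin{equation}\label{eq:Phi1-triangle}
 \Phi_1=-\Phi-\frac\alpha3q^3-\frac12\{\log(1-\kappa)+\kappa\}
 +\frac{\alpha^2}{12}\sigma^6 .
\end{equation}
At $(\alpha_c+\lambda/n,h_c+\gamma/n)$ this gives $k=2$, $A=81/64$ and
\[
 \Psi'(2/3)=-\frac{99}{64}+\frac\gamma2+\frac{2\lambda}9,\qquad
 \frac12\Psi''(2/3)=-\frac{513}{128}+\frac\lambda3 .
\]
These values reproduce the exceptional line $\gamma+4\lambda/9=99/32$ and both
limit laws of \citet{LSSX}.
\end{remark}

The next result gives the exact order of the error in the non-Gaussian window.

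\begin{theorem}\label{thm:rate}
Let $\beta$ be regular, and suppose that $\Phi$ has a unique maximizer $p$, with
$k\ge2$ in \eqref{eq:orders}. Let $\beta_n=\beta+O(n^{-1})$ and
$\Psi_n=\Phi_1+nP_{\beta_n-\beta}$. Assume that
$\theta_{i,n}=n^{1-i/k}\Psi_n^{(i)}(p)/i!$ is bounded for $1\le i\le k$, and let
$\pi_n$ be the density proportional to
$\exp\{\sum_{i\le k}\theta_{i,n}z^i-Az^{2k}\}$. If
$|\Phi^{(2k+1)}(p)|+|\Psi_n^{(k+1)}(p)|$ is bounded away from zero, then the
$1$-Wasserstein and Kolmogorov distances between the law of $n^{1/k}(Q-p)$ and
$\pi_n$ both lie between $cn^{-1/k}$ and $Cn^{-1/k}$.
\end{theorem}

For ferromagnetic $\beta$ the upper bound is due to \citet{MZ}, who left its
optimality open. In the edge--triangle model $\Phi^{(5)}(2/3)\ne0$, so the rate
$n^{-1/2}$ in \citet[Theorem~2.2]{LSSX} is sharp along the whole exceptional
line.

\begin{theorem}\label{thm:coexistence}
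Consider the edge--triangle model with $\alpha>\alpha_c$, and put
$\Gamma_\alpha=\Phi_1(q_-)-\Phi_1(q_+)$, evaluated at $h=h_{\rm coex}(\alpha)$.
Then
\begin{equation}\label{eq:gap}
 \Gamma_\alpha\ge\frac\alpha{16}(q_+^3-q_-^3)>0 .
\end{equation}
If $h_n=h_{\rm coex}(\alpha)+\gamma/n+\eta/n^2$, then for some
$C_{\alpha,\gamma}\in(0,\infty)$,
\begin{equation}\label{eq:odds}
 \frac{\PP(Q>2/3)}{\PP(Q\le2/3)}
 =(C_{\alpha,\gamma}+o(1))
 \exp\Bigl\{-n\Gamma_\alpha+\frac{q_+-q_-}2(n\gamma+\eta)\Bigr\}.
\end{equation}
\end{theorem}

Taking $\gamma=\eta=0$ shows that $Q\to q_-$ at every point of the coexistence
curve, which disproves \citet[Conjecture~3.3]{BCM}. The two phases have
comparable probabilities only in a window of width $n^{-2}$, located at distance
$2\Gamma_\alpha/\{(q_+-q_-)n\}$ above the curve.

Finally, we consider the subgraph densities $t_G=\inj(G,X)/(n)_{v_G}$. Put
\[
 \chi_G(\beta,q)=s_Gq^{e_G-2}\frac{\kappa\sigma^2}{1-\kappa}
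 +6\tau_Gq^{e_G-3}b\sigma^6 .
\]

\begin{theorem}\label{thm:subgraph}
Let $q_n=m_n/N$ and $(\beta_n,q_n)\to(\beta,q)\in\cS$. Under $\PP_{n,\beta_n}$
conditioned on $S=m_n$, jointly for any finite family of graphs $G$,
\[
 n^{3/2}\Bigl\{t_G-q_n^{e_G}-\frac{\chi_G(\beta_n,q_n)}n\Bigr\}
 \Rightarrow s_Gq^{e_G-2}Y_1+\tau_Gq^{e_G-3}Y_2,
\]
where $Y_1\sim\cN(0,2\sigma^4/(1-\kappa)^2)$ and $Y_2\sim\cN(0,6\sigma^6)$ are
independent.
\end{theorem}

\citet{FLSW} proved this for $G=P_3$ in the subcritical region. They conjectured
a limit of this form for general $G$, and asked whether it persists beyond that
region. Theorem~\ref{thm:subgraph} applies at every ferromagnetic maximizer,
critical or not.

\section{Proofs of the main results}\label{sec:proofs}

Let $\mu$ be the law \eqref{eq:model} conditioned on $S=m$. Put $q=m/N$, and let
$\xi$ be the symmetric matrix with zero diagonal and entries $\xi_e=X_e-q$.
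Since $\mu$ is invariant under relabelling of vertices,
\[
 M_F=\E_\mu\prod_{e\in E(F)}\xi_e
\]
depends only on the isomorphism type of $F\subset K_n$. Graphs indexing these
moments have no isolated vertices, and any that arise are deleted. Thus
$M_\emptyset=1$.

\begin{proposition}\label{prop:moments}
For each $F$ there are polynomials $M_F^{(0)},M_F^{(1)},\dots$ in $\beta$, $q$
and $(1-\kappa)^{-1}$ such that, for every $L$ and uniformly on compact subsets
of $\cS$,
\begin{equation}\label{eq:moments}
 M_F=\sum_{i<L}M_F^{(i)}n^{-i}+O(n^{-L}).
\end{equation}
For nonempty $F$ we have $M_F^{(0)}=0$. Moreover $M_F^{(1)}=0$, except that
\begin{equation}\label{eq:first}
 M_{P_3}^{(1)}=\frac{\kappa\sigma^2}{1-\kappa},\qquad M_{K_3}^{(1)}=6b\sigma^6 .
\end{equation}
\end{proposition}

This is proved in Section~\ref{sec:moments}. To use it, substitute
$X_e=q+\xi_e$ in \eqref{eq:model} to get
\begin{equation}\label{eq:H-centered}
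 H_\beta=\sum_Fc_Fn^{2-v_F}\inj(F,\xi),\qquad
 c_F=\sum_j\beta_j\,\mathrm{sub}(F,G_j)\,q^{e_j-e_F}
 \frac{(n-v_F)_{v_j-v_F}}{n^{v_j-v_F}} .
\end{equation}
Here $\mathrm{sub}(F,G_j)$ counts the subsets of $E(G_j)$ that form a copy of
$F$. Each $c_F$ is a polynomial in $(\beta,q,1/n)$, and
\begin{equation}\label{eq:c}
 c_\emptyset=P(q)-\frac1n\sum_j\beta_j\binom{v_j}2q^{e_j}+O(n^{-2}),\qquad
 c_{P_3}=a+O(n^{-1}),\qquad c_{K_3}=b+O(n^{-1}).
\end{equation}

\subsection{Proof of Theorem~\ref{thm:expansion}}

We switch on the interaction gradually, keeping $m$ fixed. The whole path stays
in $\cS$, so no phase transition is crossed.

\begin{proof}
By Lemma~\ref{lem:stability}(i), $\{(t\beta,q):(\beta,q)\in\cK,\ 0\le t\le1\}$
is a compact subset of $\cS$. Differentiating $\log Z_{n,m}(t\beta)$ in $t$ and
using \eqref{eq:H-centered} gives
\[
 \log Z_{n,m}(\beta)=\log\binom Nm
 +\sum_Fc_Fn^{2-v_F}(n)_{v_F}\int_0^1M_F(t\beta,q)\,dt .
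\]
Insert \eqref{eq:moments}. The integrated coefficients are analytic on $\cS$,
because $1-t\kappa>0$ for $0\le t\le1$. Stirling's series expands
$\log\binom Nm+\log n$ in powers of $1/n$ with coefficients analytic in $q$,
beginning with $-\frac12(n^2-n)I(q)$. This proves \eqref{eq:expansion}. By
\eqref{eq:first} and \eqref{eq:c}, the coefficient of $n$ is
\[
 \frac12I(q)-\sum_j\beta_j\binom{v_j}2q^{e_j}
 +\int_0^1\Bigl\{\frac{t\kappa^2}{2(1-t\kappa)}+6tb^2\sigma^6\Bigr\}dt,
\]
which equals \eqref{eq:Phi1}.

For (ii), $\cS$ is open, so it contains $U\times J$ for a compact neighbourhood
$U$ of $\beta^0$. All maximizers of $\cF_{\beta^0}$ are constant. The theorem of
\citet{CD} recalled in Section~\ref{sec:intro} therefore gives
$\PP_{n,\beta^0}(Q\notin J)\le e^{-3cn^2}$ for some $c>0$. After shrinking $U$,
we have $|H_\beta-H_{\beta^0}|\le cn^2$ for $\beta\in U$. This proves the first
bound in \eqref{eq:local}, and the second follows from (i).
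\end{proof}

\subsection{Proof of Theorem~\ref{thm:limits}}

We apply the Laplace method to $V_n=n^2\Phi+n\Psi$ near each maximizer, and then
compare the resulting masses.

\begin{proof}
By Theorem~\ref{thm:expansion}, uniformly for $q=m/N\in J$,
\[
 \log Z_{n,m}(\beta_n)=V_n(q)+\Theta(q)-\log n+o(1).
\]
Let $J'\subset J$ be an interval. Suppose that $u_n\to p$, that $r_n\to\infty$
with $r_n\le n$, and that the intervals $r_n(J'-u_n)$ exhaust $\R$. Suppose also
that
\[
 g_n(z)=V_n(u_n+z/r_n)-V_n(u_n)
\]
converges locally uniformly to some $g$, and is at most $C-c|z|$ on
$r_n(J'-u_n)$. The mesh $r_n/N$ tends to zero, so dominated convergence gives
\begin{equation}\label{eq:laplace}
 \sum_{m/N\in J'}Z_{n,m}(\beta_n)
 =(1+o(1))\frac N{nr_n}e^{V_n(u_n)+\Theta(p)}\int e^{g}.
\end{equation}
It also shows that, given $Q\in J'$, the variable $r_n(Q-u_n)$ converges to the
density proportional to $e^g$, locally and with all moments. We check the
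hypotheses in each case, taking $\delta$ small.

In case (i), take $u_n=p$ and $r_n=n^{1/k}$. Then
$g_n(z)\le-\frac A2z^{2k}+C|z|^k$, and $g_n$ has the stated limit. In case (ii),
take $u_n=p$ and $r_n=n^{1/d}$. Then $g_n(z)\le\frac B2z^d$, and $g_n(z)\to Bz^d$
because $n^{2-2k/d}\to0$.

In case (iii), put $t=n^{-1/(2k-d)}$. Then
\[
 V_n(p+ty)-V_n(p)=t^{-2(k-d)}f(t,y),\qquad
 f(t,y)=By^df_1(ty)-Ay^{2k}f_2(ty),
\]
where $f_1,f_2$ are analytic and equal $1$ at the origin. Let $J'$ be
$[p-\delta,p+\delta]$ if $d$ is odd, and its half on the side of $y_*$ if $d$ is
even. On the corresponding range, $y_*$ is the only maximizer of $f(0,\cdot)$,
and
\[
 \partial_y^2f(0,y_*)=-2k(2k-d)Ay_*^{2k-2}<0 .
\]
The implicit function theorem gives an analytic critical point $y(t)$ with
$y(0)=y_*$. For small $t$ we have $f(t,y)-f(t,y(t))\le-c(y-y(t))^2$ on the whole
range. This holds near $y_*$ by nondegeneracy, for large $|y|$ because
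$f\le C-cy^{2k}$, and in between by uniform convergence. The hypotheses are thus
met with $u_n=p+ty(t)$ and $r_n=t^{-(k-d+1)}$, and $g$ is the stated quadratic.

In every case, the logarithm of \eqref{eq:laplace} equals
$n^2\max\Phi+n\Psi(p)+o(1)$ plus a finite linear combination of $\log n$ and
powers $n^\rho$ with $0\le\rho<1$. In case (iii) this follows from the Taylor
expansion of $f(t,y(t))$. The difference of two such expressions converges in
$[-\infty,\infty]$. Hence the probabilities of the phases converge, and only
those with largest $\Psi(p)$ can survive. For $k=1$ we have $r_n=n$ and
$g(z)=\frac12\Phi''(p)z^2+\Psi'(p)z$, so \eqref{eq:laplace} gives
\eqref{eq:weights}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:rate}}

We compute the first correction to the distribution function and show that it
does not vanish.

\begin{proof}
Theorem~\ref{thm:expansion} gives
\[
 \log Z_{n,m}(\beta_n)=n^2\Phi(q)+n\Psi_n(q)+\Theta_n(q)-\log n+O(n^{-1})
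\]
on $J$, where $\Theta_n=\Phi_{2,\beta_n}+n(\Phi_{1,\beta_n}-\Phi_{1,\beta})$.
Each derivative of $\Psi_n$ and $\Theta_n$ is bounded uniformly in $n$. Write
$q=p+n^{-1/k}z$. By Taylor's formula, $Z_{n,m}$ is proportional to
$\pi_n(z)e^{w_n(z)}$, where
\begin{align*}
 w_n(z)&=n^{-1/k}\Xi_n(z)+O\bigl(n^{-2/k}(1+z^{2k+2})\bigr),\\
 \Xi_n(z)&=\frac{\Phi^{(2k+1)}(p)}{(2k+1)!}z^{2k+1}
 +\frac{\Psi_n^{(k+1)}(p)}{(k+1)!}z^{k+1}+\Theta_n'(p)z .
\end{align*}
Since $|z|\le\delta n^{1/k}$, we have $|w_n(z)|\le C+C\delta z^{2k}$. For small
$\delta$ it follows that
\[
 \pi_n(z)e^{w_n(z)}=\pi_n(z)\{1+n^{-1/k}\Xi_n(z)\}+O(n^{-2/k}e^{-|z|}).
\]
The mesh in $z$ is $O(n^{-3/2})$, so sums may be replaced by integrals within
this error. Normalizing, and using \eqref{eq:local} outside $J$, we get for all
real $z$
\[
 \PP\bigl(n^{1/k}(Q-p)\le z\bigr)-\int_{-\infty}^z\pi_n
 =n^{-1/k}\int_{-\infty}^z\Bigl(\Xi_n-\int\Xi_n\pi_n\Bigr)\pi_n
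 +O(n^{-2/k}e^{-|z|}).
\]
The two distances are the $L^1$ norm and the supremum norm of the left side. The
$\theta_{i,n}$ and the coefficients of $\Xi_n$ stay in a compact set on which
$\Xi_n$ is nonconstant. On this set both norms of the integral on the right are
continuous and positive, hence bounded above and below.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:coexistence}}

The two phases tie at order $n^2$, so it remains to compare their values of
$\Phi_1$.

\begin{proof}
We have $\Phi''=(2\kappa-1)/(2\sigma^2)$, and $\kappa=\alpha q^2(1-q)$ is
unimodal with its maximum at $2/3$. So $\Phi''>0$ exactly on an open interval
containing $2/3$, and $\Phi''$ changes sign at its endpoints. No maximizer lies
in the closure of this interval, and there is at most one on each side. Hence
$q_-<2/3<q_+$, and the values $\kappa_\pm$ of $\kappa$ at $q_\pm$ are less than
$1/2$. Both maximizers are nondegenerate, so \eqref{eq:laplace} gives
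\eqref{eq:odds}.

The last term of \eqref{eq:Phi1-triangle} equals $\kappa^2(1-q)/(12q)$. It is at
least $\kappa_-^2/24$ at $q_-$ and at most $\kappa_+^2/24$ at $q_+$. Put
$g(\kappa)=-\frac12\{\log(1-\kappa)+\kappa\}+\kappa^2/24$. Since
$\Phi(q_-)=\Phi(q_+)$,
\[
 \Gamma_\alpha\ge\frac\alpha3(q_+^3-q_-^3)-\{g(\kappa_+)-g(\kappa_-)\}.
\]
On $[0,1/2]$ we have $0\le g'\le13/24$. Also
$q_+^2-q_-^2\le(q_+^3-q_-^3)/q_+\le\frac32(q_+^3-q_-^3)$, which gives
$\kappa_+-\kappa_-\le\frac\alpha2(q_+^3-q_-^3)$. As
$\frac13-\frac{13}{48}=\frac1{16}$, we obtain \eqref{eq:gap}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:subgraph}}

The conditional moment generating function is a ratio of two partition functions
at nearby parameters.

\begin{proof}
We may delete isolated vertices from each $G$ and assume $e_G\ge2$, since
otherwise $t_G=q_n^{e_G}$. Add these graphs to the list with coefficient zero.
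This does not change $\Lambda$, and $\cS$ is open in the larger parameter space.
For fixed real $\theta_G$, give $G$ the coefficient
$\epsilon_G=\theta_Gn^{-1/2}n^{v_G}/(n)_{v_G}$. This adds
$n^{3/2}\sum_G\theta_Gt_G$ to the Hamiltonian.

Compare \eqref{eq:expansion}, with $L=2$, before and after this change. The
function $\Phi_2$ changes by $o(1)$. Since
$\epsilon_G\{1-\binom{v_G}2/n\}=\theta_Gn^{-1/2}+O(n^{-5/2})$, the term
$n^2\Phi$ and the second term of $n\Phi_1$ together contribute
$n^{3/2}\sum_G\theta_Gq_n^{e_G}+o(1)$. Up to $O(n^{-3/2})$, the quantities $a$
and $b$ increase by $n^{-1/2}u$ and $n^{-1/2}w$, where
\[
 u=\sum_G\theta_Gs_Gq_n^{e_G-2},\qquad w=\sum_G\theta_G\tau_Gq_n^{e_G-3}.
\]
Expanding the last two terms of \eqref{eq:Phi1} to second order yields
\[
 \log\E_\mu e^{n^{3/2}\sum_G\theta_G(t_G-q_n^{e_G})}
 =\sqrt n\sum_G\theta_G\chi_G(\beta_n,q_n)
 +\frac{\sigma^4u^2}{(1-\kappa)^2}+3\sigma^6w^2+o(1).
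\]
So the joint moment generating function of the centered variables converges to
that of the stated limit.
\end{proof}

\section{Main technical lemmas}\label{sec:lemmas}

This section states the four lemmas behind Proposition~\ref{prop:moments}. The
first is deterministic. It concerns the energy of a single vertex whose edges
have density $u$ in a background of density $q$, namely
\[
 R(u)=\sum_j\beta_j\sum_{v\in V(G_j)}q^{e_j-\deg v}u^{\deg v}.
\]
Note that $R'(q)=2P'(q)$ and $R''(q)=2a$. Put
$\widetilde R(u)=R(u)-R(q)-R'(q)(u-q)$.

\begin{lemma}\label{lem:stability}
\textup{(i)} The function $\Lambda$ is finite and upper semicontinuous, and
$\Lambda(t\beta,q)=t\Lambda(\beta,q)$ for $t\ge0$.

\textup{(ii)} We have $\kappa\le\Lambda$ and
\begin{equation}\label{eq:row}
 \widetilde R(u)\le\Lambda D(u\|q),\qquad 0\le u\le1 .
\end{equation}
\end{lemma}

In the remaining lemmas $(\beta,q)$ ranges over a compact set $\cK\subset\cS$,
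and $q=m/N$. By (i) there is $\rho\in(0,1)$ with $\Lambda\le\rho$ on $\cK$. The
exponents below are not optimal, but any polynomial gain will do.

\begin{lemma}\label{lem:spectral}
We have $\mu(\norm\xi_\op>n^{9/10})\le\exp(-cn^{9/5})$.
\end{lemma}

This bound does not exclude a few exceptional vertices. The next one does.

\begin{lemma}\label{lem:fields}
We have
$\mu\bigl(\max_e|\partial_eH-2P'(q)|>Cn^{-1/25}\bigr)\le\exp(-cn^{23/25})$.
\end{lemma}

Put $e_*=\max\{25,e_1,\dots,e_\ell\}$ and $\varepsilon=n^{-1/e_*}$.

\begin{lemma}\label{lem:decay}
For every fixed graph $F$, we have $M_F=O(\varepsilon^{e_F})$.
\end{lemma}

We also record a consequence of the constraint $\sum_e\xi_e=0$. Multiply it by
$\prod_{e\in E(F)}\xi_e$, use $\xi_e^2=\sigma^2+(1-2q)\xi_e$, and take
expectations. This gives
\begin{equation}\label{eq:sum-rule}
\begin{aligned}
 -\binom{n-v_F}2M_{F\sqcup K_2}
 ={}&(n-v_F)\sum_{i\in V(F)}M_{F+i}+\sum_{g\notin E(F)}M_{F+g}\\
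 &+\sum_{g\in E(F)}\{(1-2q)M_F+\sigma^2M_{F-g}\}.
\end{aligned}
\end{equation}
Here $F+i$ is $F$ with a pendant edge attached at $i$, and the second sum runs
over nonadjacent pairs of vertices of $F$.

\section{Proofs of lemmas in Section~\ref{sec:lemmas}}\label{sec:lemma-proofs}

We use the standard counting estimate in the following form. Let $y,y'$ be
symmetric matrices and $\zeta_v$, $v\in V(G)$, vectors, all with entries in
$[0,1]$. Then
\begin{equation}\label{eq:counting}
 \biggl|\sum_{\phi:V(G)\hookrightarrow[n]}\prod_v\zeta_v(\phi(v))
 \Bigl\{\prod_{uv}y_{\phi(u)\phi(v)}-\prod_{uv}y'_{\phi(u)\phi(v)}\Bigr\}\biggr|
 \le Cn^{v_G-1}(\norm{y-y'}_\op+1).
\end{equation}
Indeed, noninjective maps may be included at a cost $O(n^{v_G-1})$. Then replace
$y$ by $y'$ one edge at a time, summing first over the endpoints of that edge.
Each such sum is a bilinear form in $y-y'$ whose two vectors have norm at most
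$\sqrt n$.

Let $\cG_s$ be the set of all graphs, with any number of edges, for which
$\norm\xi_\op\le sn^{9/10}$. Write $\bar\zeta$ for the average of the
coordinates of $\zeta$. For $x\in\cG_3$, \eqref{eq:counting} gives
\begin{equation}\label{eq:counting-q}
 n^{-v_G}\sum_{\phi:V(G)\hookrightarrow[n]}\prod_v\zeta_v(\phi(v))
 \prod_{uv}x_{\phi(u)\phi(v)}=q^{e_G}\prod_v\bar\zeta_v+O(n^{-1/10}).
\end{equation}
We write $\PP_q$ and $\E_q$ for the law with independent edges of probability
$q$.

\subsection{Proof of Lemma~\ref{lem:stability}}

Both parts follow by testing \eqref{eq:Lambda} on a suitable graphon.

\begin{proof}
Homogeneity is clear. If $W=q+U$ with $\int U=0$, then $\cT_\beta(W)-P_\beta(q)$
is a linear combination of densities $t(F,U)$ with $e_F\ge2$, and the
coefficients are polynomials in $(\beta,q)$. Bounding all but two factors by $1$
gives $|t(F,U)|\le\norm U_2^2$. So $\Lambda$ is finite, by \eqref{eq:KL}.

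Now let $(\beta',q')$ be within a small distance $\delta$ of $(\beta,q)$, and
let $W'=q'+U$ with $\int U=0$. Put $\eta=\delta/\min\{q',1-q'\}$ and
$u=q'+(q-q')/\eta\in[0,1]$. The graphon
\[
 W=(1-\eta)W'+\eta u=q+(1-\eta)U
\]
has density $q$. Joint convexity of $D$ gives $D(W\|q)\le D(W'\|q')$. By the
first paragraph,
\[
 \cT_{\beta'}(W')-P_{\beta'}(q')\le\cT_\beta(W)-P_\beta(q)+C\delta\norm U_2^2 .
\]
Hence $\Lambda(\beta',q')\le\Lambda(\beta,q)+C\delta$, which proves (i).

For (ii), let $W$ equal $u$ where at least one coordinate lies in $[0,\eta]$.
Elsewhere let it equal the constant $q-2\eta(u-q)+O(\eta^2)$ for which
$\int W=q$. Then
\[
 \cT_\beta(W)-P(q)=\eta\widetilde R(u)+O(\eta^2),\qquad
 \frac12\int D(W\|q)=\eta D(u\|q)+O(\eta^2).
\]
Letting $\eta\to0$ in \eqref{eq:Lambda} gives \eqref{eq:row}. Comparing second
derivatives at $u=q$ gives $2a\le\Lambda/\sigma^2$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:spectral}}

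We split the exceptional graphs into a small number of classes on which $H$ is
nearly constant, and apply \eqref{eq:Lambda} to the mean of each class.

\begin{proof}
The law $\mu$ is proportional to $e^H\one_{\{S=m\}}\PP_q$. Since $m$ is the mode
of $S$ under $\PP_q$, Jensen's inequality gives
\begin{equation}\label{eq:lower}
 \E_q[e^H;S=m]\ge(N+1)^{-1}\exp\E_q[H\mid S=m]\ge\exp\{n^2P(q)-Cn\}.
\end{equation}

The squared eigenvalues of an adjacency matrix sum to at most $n^2$. Keep the
$\lceil\sqrt n\rceil$ eigenvalues of largest modulus, and round them and the
coordinates of their unit eigenvectors to multiples of $n^{-3}$. The resulting
matrix is within $2n^{3/4}$ of the original in operator norm. So the set
$\{S=m\}\setminus\cG_1$ splits into at most $\exp(Cn^{3/2}\log n)$ nonempty
classes of diameter at most $4n^{3/4}$.

Fix a class $\mathcal A$ and put $w=\E_q[X\mid X\in\mathcal A]$ and
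$\mathcal D=\sum_eD(w_e\|q)$. Subadditivity of entropy gives
$\PP_q(\mathcal A)\le e^{-\mathcal D}$. The matrix $w$ is within $4n^{3/4}$ of
every $x\in\mathcal A$, so $H(x)\le H(w)+Cn^{7/4}$ by \eqref{eq:counting}. Let
$W$ be the step graphon of $w$, with value $q$ on the diagonal blocks. It has
density $q$, and $\frac12\int D(W\|q)=n^{-2}\mathcal D$. By \eqref{eq:Lambda},
\[
 H(w)=n^2\cT_\beta(W)+O(n)\le n^2P(q)+\rho\mathcal D+Cn .
\]
Since the Frobenius norm dominates the operator norm, \eqref{eq:KL} gives
\[
 \mathcal D\ge2\sum_e(w_e-q)^2\ge(n^{9/10}-4n^{3/4})^2 .
\]
With \eqref{eq:lower}, we obtain
$\mu(\mathcal A)\le\exp\{-\frac12(1-\rho)n^{9/5}+Cn^{7/4}\}$. Summing over the
classes proves the lemma, because $9/5>7/4$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:fields}}

By \eqref{eq:row}, an atypical row has less weight than a freshly sampled one.
Resampling changes the number of edges, so we first bound the cost of restoring
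it.

\begin{proof}
Let $\omega(x)=\PP_q(x)\exp\{H(x)-2P'(q)S(x)\}$, so that $\mu$ is the normalized
restriction of $\omega$ to $\{S=m\}$. Changing at most $2n$ edges moves $\xi$ by
at most $2\sqrt n$ in operator norm, and so takes $\cG_s$ into $\cG_{s+1}$.

\smallskip\noindent\emph{Step 1: restoring the edge count.} We claim that
\begin{equation}\label{eq:transport}
 \omega\bigl(\cG_2\cap\{|S-m|\le2n\}\bigr)\le e^{Cn^{9/10}}\omega(S=m).
\end{equation}
Let $x\in\cG_3$ have $k$ edges, where $|k-m|\le2n$. We have
$\sum_ex_e\partial_e\inj(G,x)=e_G\inj(G,x)$. Also $\sum_e\partial_e\inj(G,x)$ is
the sum of the counts of the $e_G$ spanning subgraphs of $G$ that omit one edge.
By \eqref{eq:counting-q},
\[
 \sum_e\partial_eH=n^2P'(q)+O(n^{19/10}),\qquad
 \sum_ex_e\partial_eH=n^2qP'(q)+O(n^{19/10}).
\]
So the average of $\partial_eH$ is $2P'(q)+O(n^{-1/10})$, both over present
edges and over absent edges. Jensen's inequality gives
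\[
 \sum_{e:\,x_e=0}\omega(x+e)\ge(N-k)\frac q{1-q}e^{-Cn^{-1/10}}\omega(x).
\]
Let $\mathcal A$ be a set of such graphs with the same $k$, and let
$\mathcal A^+$ consist of the graphs obtained from them by adding one edge. Each
graph in $\mathcal A^+$ arises at most $k+1$ times, and
$(N-k)q/\{(k+1)(1-q)\}=1+O(n^{-1})$. Hence
$\omega(\mathcal A)\le e^{Cn^{-1/10}}\omega(\mathcal A^+)$. The same argument
applies to deleting an edge. Starting from $\cG_2\cap\{S=k\}$, we reach
$\{S=m\}$ in at most $2n$ steps without leaving $\cG_3$. Summing over $k$ proves
\eqref{eq:transport}.

\smallskip\noindent\emph{Step 2: two rows.} Write $x=(y,z_1,z_2)$, where
$z_i=(x_{iu})_{u\ge3}$ and $y$ lists the other edges. Let $\mathcal E$ be the
event that one of
\[
 |\bar z_1-q|,\qquad|\bar z_2-q|,\qquad|\overline{z_1z_2}-q^2|
\]
exceeds $n^{-1/25}$, where $z_1z_2$ is the coordinatewise product. Hoeffding's
inequality gives $\PP_q(\mathcal E)\le e^{-cn^{23/25}}$.

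Fix a $y$ that has a completion in $\cG_1\cap\{S=m\}$. Then all its completions
lie in $\cG_2\cap\{|S-m|\le2n\}$. Maps whose image contains both $1$ and $2$
contribute $O(1)$ to $H$. For maps that send a vertex $v$ of $G_j$ to
$i\in\{1,2\}$ and avoid the other, apply \eqref{eq:counting-q} to $G_j-v$, with
weight $z_i$ at the neighbours of $v$. Since $R'(q)=2P'(q)$, we find
\[
 H-2P'(q)S=H_0(y)+Y+O(n^{9/10}),\qquad
 Y=n\widetilde R(\bar z_1)+n\widetilde R(\bar z_2),
\]
for some function $H_0$, uniformly in $z_1,z_2$.

As $\widetilde R(u)\ge-C(u-q)^2$, Jensen's inequality gives $\E_qe^Y\ge c$. The
Chernoff bound $\PP_q(\bar z_1=u)\le e^{-(n-2)D(u\|q)}$ gives
$\E_qe^{nD(\bar z_1\|q)}\le Cn$. By \eqref{eq:row} and H\"older's inequality,
\[
 \E_q[e^Y;\mathcal E]
 \le\bigl(\E_qe^{nD(\bar z_1\|q)}\bigr)^{2\rho}\PP_q(\mathcal E)^{1-\rho}
 \le e^{-cn^{23/25}} .
\]
We now sum over $y$ and apply \eqref{eq:transport}. Since $23/25>9/10$,
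\[
 \omega(\mathcal E\cap\cG_1\cap\{S=m\})
 \le e^{-cn^{23/25}}\omega\bigl(\cG_2\cap\{|S-m|\le2n\}\bigr)
 \le e^{-c'n^{23/25}}\omega(S=m).
\]

\smallskip\noindent\emph{Step 3: the local field.} The quantity
$n^{2-v_j}\partial_{12}\inj(G_j,x)$ is a sum over the $2e_j$ oriented edges $uv$
of $G_j$. Each term is a normalized count of $G_j-\{u,v\}$ with vertex weights
$1$, $z_1$, $z_2$ or $z_1z_2$. On $\cG_1\setminus\mathcal E$ it equals
$q^{e_j-1}+O(n^{-1/25})$, by \eqref{eq:counting-q}. Thus
$\partial_{12}H=2P'(q)+O(n^{-1/25})$ there. Lemma~\ref{lem:spectral} and a union
bound over edges complete the proof.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:decay}}

We pair each edge of $F$ with a distant edge. Exchanging the states within each
pair barely changes $H$, which forces the product of the differences to have a
small mean.

\begin{proof}
Let $g_1,\dots,g_k$ be the edges of $F$. Let $f_1,\dots,f_k$ be edges that share
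no vertex with $F$ or with each other. We first show that
\begin{equation}\label{eq:multi-swap}
 \E_\mu\prod_{i=1}^k(\xi_{g_i}-\xi_{f_i})=O(\varepsilon^k).
\end{equation}
The product vanishes unless $s_i=X_{g_i}-X_{f_i}$ is $\pm1$ for every $i$.
Condition on this event and on all other edges. Every $s\in\{\pm1\}^k$ gives a
graph with $m$ edges, and on this cube
\[
 H=\sum_{U\subset[k]}J_Us_U,\qquad s_U=\prod_{i\in U}s_i .
\]
We have $J_U=0$ for $|U|>e_*$. Two distinct edges span at least three vertices,
so $\partial_e\partial_fH=O(n^{-1})$ for $e\ne f$. Hence $J_U=O(n^{-1})$ for
$|U|\ge2$, and
$J_{\{i\}}=\frac12(\partial_{g_i}H-\partial_{f_i}H)+O(n^{-1})$ at every point of
the cube.

Cubes contained in the exceptional event of Lemma~\ref{lem:fields} have
negligible total probability. On any other cube, $|J_U|\le C\varepsilon^{|U|}$
for all nonempty $U$. The conditional mean of $s_{[k]}$ is
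\[
 \frac{\sum_ss_{[k]}\prod_{U\ne\emptyset}(1+s_U\tanh J_U)}
      {\sum_s\prod_{U\ne\emptyset}(1+s_U\tanh J_U)} .
\]
The denominator is $2^k(1+O(\varepsilon))$. In the numerator only families of
sets $U$ that cover $[k]$ contribute, and each contributes $O(\varepsilon^k)$.
This proves \eqref{eq:multi-swap}.

We now show by induction on $k$ that $M_F=O(\varepsilon^k)$ whenever $e_F\ge k$.
This is trivial for $k\le0$. If $F=F'\sqcup K_2$, apply \eqref{eq:sum-rule} to
$F'$. Every graph on the right has at least $k-2$ edges, so
$M_F=O(n^{-1}\varepsilon^{k-2})=O(\varepsilon^k)$. For general $F$, expand the
product in \eqref{eq:multi-swap}. Every term other than $M_F$ is, up to sign,
the moment of a graph with $e_F$ edges and an isolated edge, so the previous
case applies.
\end{proof}

\section{Proof of Proposition~\ref{prop:moments}}\label{sec:moments}

Write $F'\succ F$ if $(e_{F'},v_{F'})$ exceeds $(e_F,v_F)$ in lexicographic
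order. We will show that, for every nonempty $F$ and every $L$,
\begin{equation}\label{eq:loop}
 (1-\iota_F\kappa)M_F=\sum_{F'\succ F}A_{F'}M_{F'}
 +\frac1n\sum_{F'}B_{F'}M_{F'}+O(n^{-L}).
\end{equation}
Here $\iota_F\in\{0,1\}$ and the sums are finite. The $A_{F'}$ are polynomials
in $(\beta,q)$ and the $B_{F'}$ are polynomials in $(\beta,q,1/n)$. They may
depend on $F$ and $L$, but not on $\cK$. The proposition then follows by a double
induction.

\begin{proof}
If $F$ has an isolated edge, \eqref{eq:loop} follows from \eqref{eq:sum-rule},
with $\iota_F=0$ and no first sum. In Steps 1--3 we assume that $F$ has no
isolated edge.

\smallskip\noindent\emph{Step 1: the exchange identity.} Fix an edge $e$ of $F$
and an edge $f$ disjoint from $V(F)$. Let
\[
 \Delta=H|_{x_e=1,\,x_f=0}-H|_{x_e=0,\,x_f=1}.
\]
Given the other edges and $X_e\ne X_f$, the mean of $X_e-X_f$ is
$\tanh(\Delta/2)$. With $\xi_{F-e}=\prod_{g\in E(F)\setminus\{e\}}\xi_g$, this
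gives
\begin{equation}\label{eq:swap}
 M_F=M_{(F-e)\sqcup K_2}+\E_\mu\Bigl[\xi_{F-e}
 \bigl\{2\sigma^2+(1-2q)(\xi_e+\xi_f)-2\xi_e\xi_f\bigr\}\tanh\frac\Delta2\Bigr],
\end{equation}
since the expression in braces is $(X_e-X_f)^2$. The variable $\Delta$ is
bounded and equals $\partial_eH-\partial_fH+O(n^{-1})$. By
Lemma~\ref{lem:fields}, $\E_\mu|\Delta|^r=O(\varepsilon^r)$ for each fixed $r$.
We may therefore replace $\tanh$ by its Taylor polynomial of degree $e_*L$, at a
cost $O(n^{-L})$.

\smallskip\noindent\emph{Step 2: expansion into moments.} In
\eqref{eq:H-centered}, the monomials containing both $\xi_e$ and $\xi_f$ cancel
in $\Delta$, and so does the term indexed by $K_2$. Hence $\Delta$ is a sum of
\emph{blocks}
\[
 \pm\,c_Gn^{-(v_G-2)}\sum_\phi\prod_{g\in E(G)\setminus\{uv\}}\xi_{\phi(g)},
 \qquad e_G\ge2,
\]
indexed by a graph $G$, an oriented edge $uv$ of $G$, and the sign. For the sign
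$+$, the injection $\phi$ sends $(u,v)$ to $e=(i,j)$ and sends no edge to $f$.
For the sign $-$, the roles of $e$ and $f$ are reversed. Call the other $v_G-2$
vertices of $G$ \emph{free}. Each edge in the product has a free endpoint, and
each free vertex lies on such an edge. The blocks with sign $+$ and only one
free vertex add up to
\begin{equation}\label{eq:blocks}
 \frac{2c_{P_3}}n\sum_{w\ne i,j}(\xi_{iw}+\xi_{jw})
 +\frac{6c_{K_3}}n\sum_{w\ne i,j}\xi_{iw}\xi_{jw}.
\end{equation}

After the Taylor expansion, each term in the expectation in \eqref{eq:swap} is a
product of $\xi_{F-e}$, one of $1,\xi_e,\xi_f,\xi_e\xi_f$, and at least one
block. Suppose that it has $r$ free vertices in total. Sort their images by
\emph{pattern}, which records the images that coincide and the values of those
lying in $V(F)\cup f$. Call the remaining images \emph{new}. Both the
restrictions on the maps $\phi$ and the expectation of the product depend only
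on the pattern.

A pattern with $r'$ distinct new images has weight $n^{-r}(n-v_F-2)_{r'}$. This
is a polynomial in $1/n$ with lowest term $n^{-(r-r')}$, and we call $r-r'$ the
\emph{defect}. Finally, reduce repeated edges by
$\xi_g^2=\sigma^2+(1-2q)\xi_g$. Up to $O(n^{-L})$, the right side of
\eqref{eq:swap} becomes a finite combination of moments $M_{F'}$, with
coefficients polynomial in $(\beta,q,1/n)$.

\smallskip\noindent\emph{Step 3: triangularity.} When $1/n$ is set to zero in
these coefficients, only patterns of defect zero remain. They have no repeated
edge, so $F'$ consists of $F-e$ and at least one further edge. If there are two
or more further edges, then $F'\succ F$.

A single further edge arises only from $M_{(F-e)\sqcup K_2}$, or from the
monomial $1$ multiplied by one block with one edge. That edge has at least one
endpoint outside $V(F)$. At most one endpoint of $e$ is a leaf of $F$, so
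$v_{F'}>v_F$ with one exception. The exception is that $e$ has a leaf, say $j$,
and the further edge is $iw$ with $w$ new. Then $F'\cong F$. By
\eqref{eq:blocks} and \eqref{eq:c}, its coefficient is
$2\sigma^2\cdot\frac12\cdot2a=\kappa$. This proves \eqref{eq:loop}, with
$\iota_F=1$ exactly when $e$ has a leaf.

\smallskip\noindent\emph{Step 4: induction.} We prove \eqref{eq:moments} for all
$F$ by induction on $L$. The case $L=0$ is trivial. Assume the case $L-1$. If
$e_F\ge e_*L$, then $M_F=O(n^{-L})$ by Lemma~\ref{lem:decay}. Only finitely many
nonempty graphs remain, and we treat them in decreasing order for $\succ$.

In \eqref{eq:loop}, the first sum has already been expanded up to $O(n^{-L})$.
So has the second, by the case $L-1$ and the factor $1/n$. Since
$1-\kappa\ge1-\rho$, we may divide by $1-\iota_F\kappa$. This gives
\eqref{eq:moments} with coefficients of the required form.

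The coefficients do not depend on $L$. Indeed, if $q$ is rational then $qN$ is
an integer for infinitely many $n$. So two choices agree at rational $q$, and
hence on all of $\cS$ by continuity.

\smallskip\noindent\emph{Step 5: the first coefficient.} Lemma~\ref{lem:decay}
gives $M_F^{(0)}=0$ for $F\ne\emptyset$. Comparing coefficients of $1/n$ in
\eqref{eq:loop}, with $L=2$, yields
\begin{equation}\label{eq:loop-first}
 (1-\iota_F\kappa)M_F^{(1)}=\sum_{F'\succ F}A_{F'}M_{F'}^{(1)}
 +B_\emptyset\big|_{1/n=0}.
\end{equation}
If $F$ has an isolated edge, \eqref{eq:sum-rule} shows that $M_F^{(1)}=0$.
Otherwise, the last term of \eqref{eq:loop-first} comes from patterns of defect
one in which every edge occurs at least twice.

In such a pattern no free vertex has a new image to itself, since its edges
would occur only once. This leaves two possibilities. There may be exactly two
free vertices, sharing a new image. But then the edges of $F-e$, of which there
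is at least one, occur only once. Or there is exactly one free vertex, with
image in $V(F)\cup f$. No block contains $\xi_e$ or $\xi_f$, so in that case the
monomial is $1$, and the edges of the single block are exactly those of $F-e$.
By \eqref{eq:blocks}, $F$ is $P_3$ or $K_3$. The last term of
\eqref{eq:loop-first} is then
\[
 2\sigma^2\cdot\tfrac12\cdot2a\cdot\sigma^2=\kappa\sigma^2\quad\text{for }P_3,
 \qquad
 2\sigma^2\cdot\tfrac12\cdot6b\cdot\sigma^4=6b\sigma^6\quad\text{for }K_3 .
\]

Every other nonempty graph without an isolated edge satisfies $F\succ K_3$.
Downward induction in \eqref{eq:loop-first} gives $M_F^{(1)}=0$ for all
$F\succ K_3$, and then $M_{K_3}^{(1)}=6b\sigma^6$. For $F=P_3$, each graph in
the first sum retains the leaf of $F$ that is not on $e$. None of them is $K_3$,
so $(1-\kappa)M_{P_3}^{(1)}=\kappa\sigma^2$. This proves \eqref{eq:first}.
\end{proof}

\section{Proof of Proposition~\ref{prop:scope}}\label{sec:scope}

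The main point is (i). For it we add a quadratic gap to the H\"older inequality
$t(G,W)\le\int W^{e_G}$ used by \citet[Theorem~4.1]{CD}.

\begin{proof}
The set $\cS$ is open by Lemma~\ref{lem:stability}. Let $\beta^0$ be regular,
and choose $J$ as in Theorem~\ref{thm:expansion}, with
$\{\beta^0\}\times J\subset\cS$. The functional $\cF_{\beta^0}$ is upper
semicontinuous on the compact space of graphons modulo cut distance \citep{CV}.
Its supremum over graphons with density outside the interior of $J$ is therefore
less than its maximum. So for $\beta$ near $\beta^0$, every maximizer of
$\cF_\beta$ has density $q\in J$. There $\Lambda(\beta,q)<1$, which forces the
maximizer to be constant. Hence $\beta$ is regular.

\smallskip\noindent\emph{Case} (i). Let $\int W=q\in(0,1)$, and let $G$ have
$e\ge2$ edges. We claim that
\begin{equation}\label{eq:holder}
 t(G,W)\le\int W^e-\frac{q^{e-2}}e\norm{W-q}_2^2 .
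\end{equation}
Place the vertices of $G$ independently and uniformly in $[0,1]$, and let
$W_1,\dots,W_e$ be the values of $W$ on its edges. Apply the
arithmetic--geometric mean inequality after replacing $W_1^e$ and $W_2^e$ by
their geometric mean. This gives
\[
 \prod_iW_i\le\frac1e\sum_iW_i^e-\frac1e\bigl(W_1^{e/2}-W_2^{e/2}\bigr)^2 .
\]
Put $U=W^{e/2}-\int W^{e/2}$ and $d_U(x)=\int U(x,y)\,dy$. The mean of the last
square is $2\norm U_2^2$ if the first two edges are disjoint, and
$2\norm U_2^2-2\norm{d_U}_2^2$ if they are adjacent. It is at least
$\norm U_2^2$ in both cases, because
\[
 0\le\iint\{U(x,y)-d_U(x)-d_U(y)\}^2\,dx\,dy=\norm U_2^2-2\norm{d_U}_2^2 .
\]
Let $w=(\int W^{e/2})^{2/e}\ge q$. Convexity of $u\mapsto u^{e/2}$ gives
$|U|\ge w^{e/2-1}|W-w|$. Therefore
$\norm U_2^2\ge q^{e-2}\norm{W-w}_2^2\ge q^{e-2}\norm{W-q}_2^2$, which proves
\eqref{eq:holder}.

If $\beta_2=\dots=\beta_\ell=0$, then $\Lambda=0$ and there is nothing to prove.
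Otherwise $c_q=\sum_{j\ge2}\beta_jq^{e_j-2}/e_j$ is positive, and
\eqref{eq:holder} gives
\[
 \cF_\beta(W)\le\int\Phi(W)-c_q\norm{W-q}_2^2
 \le\max\Phi-c_q\sigma^2\int D(W\|q).
\]
So every maximizer of $\cF_\beta$ is constant. When $q$ maximizes $\Phi$, the
same inequality says that \eqref{eq:Lambda} holds with
$\Lambda=\max\{0,1-2c_q\sigma^2\}<1$.

\smallskip\noindent\emph{Case} (ii). Take $s>1$ close to $1$. Suppose first that
$p$ is the unique maximizer and is nondegenerate. Up to an additive constant,
$s\cF_\beta(W)+\frac{s-1}2\int D(W\|p)$ is the functional of a parameter close
to $\beta$. That parameter is replica symmetric. Since
$\Phi(u)\le\Phi(p)-cD(u\|p)$, its best constant is still $p$. Hence
\[
 \cF_\beta(W)\le\Phi(p)-\frac{s-1}{2s}\int D(W\|p)\qquad\text{for all }W .
\]
Suppose instead that the list contains the matchings. The density of a matching
with $e$ edges is $(\int W)^e$. So $s\cT_\beta(W)-(s-1)P_\beta(\int W)$ is the
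energy of a parameter close to $\beta$ with the same $\Phi$. Its replica
symmetry gives, for $\int W=q$,
\[
 s\cF_\beta(W)-(s-1)\Phi(q)+\frac{s-1}2\int D(W\|q)\le\max\Phi .
\]
Either inequality shows that the maximizers of $\cF_\beta$ are constant and that
$\Lambda\le1/s$ at each of them.

\smallskip\noindent\emph{Case} (iii). By (i) we may assume $\alpha<0$. Let
$W=q+U$ with $\int U=0$. Then $\norm U_2^2\le q(1-q)\le1/4$ and
$|t(K_3,U)|\le\norm U_2^3$. By \eqref{eq:KL},
\[
 \cT_\beta(W)-P(q)=\frac\alpha6\bigl\{3q\norm{d_U}_2^2+t(K_3,U)\bigr\}
 \le\frac{|\alpha|}{12}\norm U_2^2\le\frac{|\alpha|}{24}\int D(W\|q).
\]
Thus $\Lambda\le|\alpha|/12<1$ for every $q$, and $\beta$ is regular.
\end{proof}

\end{document}
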